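\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Summation of holonomic functions]{Summation of Holonomic Functions in Time $p^{4/3+\varepsilon}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

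\begin{abstract}
We prove that the sum over the positive integers of a holonomic function defined over $\Qb$ can be computed to $p$ bits in $O(p^{4/3+\eps})$ bit operations. The differential equation may have any singularity at infinity. We assume that the summand has polynomial growth, and that none of its exponential factors has a purely oscillatory leading term of order greater than one. For regular singularities this lowers Johansson's exponent $3/2$, for instance for Khinchin's constant. For irregular singularities, under the same assumption, it answers his question of whether subquadratic time is possible. We also extend the exponent $4/3$ in Harvey's bound for a single Bernoulli number to linear combinations of Bernoulli numbers with holonomic coefficients.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

A basic problem of multiple-precision arithmetic is to determine how the cost of computing a constant grows with the number $p$ of bits required. Many classical constants arise from \emph{holonomic} functions, the solutions of linear differential equations with polynomial coefficients. They arise either (a) as single values or limits of such functions, or (b) as infinite sums of their values.

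Constants of the first kind can be computed in quasi-linear time when the equation has algebraic coefficients \cite{CC, H1, H2}. The second kind is harder. Euler--Maclaurin summation and its relatives handle about $p$ numbers of $p$ bits each, and so take quadratic time. Johansson \cite{J} recently reduced the cost to $p^{3/2+o(1)}$ for equations with a regular singularity at infinity, allowing also for certain explicit exponential weights. In \cite[Section 8]{J} he asks whether sums with other irregular singularities, such as sums of Bessel functions, can be computed in subquadratic time, and whether the exponent $3/2$ persists for them.

In this paper we obtain the exponent $4/3$ in both the regular and the irregular case. The one family we must exclude is that of the rapidly oscillating summands, such as $e^{ik^3}/k^2$.

\subsection{Infinite sums}

Call a complex number \emph{fast} if it can be computed to $p$ bits in time $p(\log p)^{O(1)}$, or if it is supplied by an oracle at that cost.

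\begin{theorem}[Theorem~\ref{t:main} and Lemma~\ref{l:limit}]\label{t:intro}
Let $F$ solve a linear differential equation over $\Qb(x)$ with no singular point in $[a,\infty)$, where $a$ is a positive integer. Let $0<|z|\le 1$, and suppose that $z$ and the initial values of $F$ at $a$ are fast. Assume that
\begin{itemize}
\item $F$ has at most polynomial growth on $[a,\infty)$;
\item no exponential factor $e^{Q(x)}$ in the expansion of $F$ at $+\infty$ has $Q(x)\sim i\alpha x^\rho$ with $\alpha\in\RR\setminus\{0\}$ and $\rho>1$.
\end{itemize}
If $\sum_{k\ge a}F(k)z^k$ is convergent, or merely Abel summable, then for every $\eps>0$ its sum can be computed to $p$ bits in $O(p^{4/3+\eps})$ bit operations.
\end{theorem}

There is no restriction on the slopes of the equation or on its other solutions. The theorem applies, for example, to
\[
\sum_{k\ge2}\log\Big(1-\frac1k\Big)\log\Big(1+\frac1k\Big),\qquad
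\sum_{k\ge1}\frac{J_\nu(hk)}{k^s},\qquad
\sum_{k\ge1}\frac{\sin\sqrt k}{k},
\]
with $\nu$, $h>0$ and $s$ algebraic and $\re s>1/2$. The first sum gives Khinchin's constant, and the second is a Schl\"omilch series.

\subsection{Exact sums}

The main step of the proof is uniform enough to give exact results as well. Let $B_k$ denote the Bernoulli numbers.

\begin{theorem}[Theorem~\ref{t:exact}]
Let $(u_k)$ be a fixed sequence of rational numbers satisfying a linear recurrence with polynomial coefficients. Then $\sum_{k\le n}u_kB_k$ can be computed exactly in $O(n^{4/3+\eps})$ bit operations. So can the $n$th Fubini number.
\end{theorem}

\subsection{Relation to earlier work}

Johansson's algorithm extends Riemann's theta splitting of the zeta function. It produces $O(p^{1/2})$ values of holonomic functions, each of which costs quasi-linear time. His Theorem B covers regular summands, with periodic or algebraic geometric weights. His Claim C, whose cost analysis is sketched, covers some weights $e^{-\tau k^r}$. Corollary~\ref{c:regular} below improves the exponent in both.

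The exponent $4/3$ appears in Harvey's algorithm for a single Bernoulli number \cite{Ha}, which works modulo many prime powers and evaluates one shared polynomial at many points. We use the same balance between the size of a shared polynomial and the number of points, but over $\CC$.

Our argument has three steps. First, the Laplace transform replaces $F$ on the lattice $\ZZ$ by polynomials in $1/\zeta$ on a translate of $2\pi i\ZZ$. Second, we discard all but about $p^{1/3}$ points of this lattice, and compensate by applying a differential operator of order about $p^{2/3}$. This is a version for sums of the trapezoidal rule with derivatives of Kress \cite{Kr} and Wilhelmsen \cite{Wi}. Because the lattice is $2\pi i\ZZ$ and not $\ZZ$, the number $\pi$ does not occur in the operator. The differential equation therefore reduces it to a bounded number of polynomials in one variable, of total size about $p^{4/3}$ bits. Third, we evaluate these polynomials by the method of Kedlaya--Umans \cite{KU}.

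To cope with slopes greater than one we use truncated divergent series far from the origin. Van der Hoeven \cite{H3} has studied uniformly fast evaluation near irregular singularities by a variant of accelero-summation. We give a direct proof of the statement we need.

\begin{remark}
Johansson's question remains open for the summands excluded from Theorem~\ref{t:intro}. For $\sum e^{ik^3}/k^2$ we do not even know an algorithm polynomial in $p$. His question about quasi-linear time also remains open. Our bounds are asymptotic, and we make no claim about practical running times.
\end{remark}

\section{Holonomic functions}

Here we fix conventions and collect the known results on which the algorithm depends.

\begin{notation}
We write $\Ot(X)$ for $X(\log X)^{O(1)}$. To compute a number \emph{to $p$ bits} is to approximate it with absolute error at most $2^{-p}$. Time is counted in bit operations on a random access machine, and fast integer and polynomial arithmetic \cite{GG} is used without comment. The data $F,a,z,\eps$ are fixed. Implied constants may depend on them, and a finite amount of exact information about them is built into the algorithm.
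\end{notation}

\subsection{Expansions at infinity}\label{s:exp}

Let $L$ be an operator of order $r$ over $\Qb(x)$. Write $LF=0$ as $Y'=AY$, where $Y=(F,\dots,F^{(r-1)})^t$. By the Hukuhara--Turrittin theorem \cite{Wa}, there is a formal fundamental matrix
\[
\widehat G(x)\,x^\Lambda e^{Q(x)},\qquad \widehat G\in GL_r\big(\Qb((x^{-1/q}))\big).
\]
Here $Q=\operatorname{diag}(Q_1,\dots,Q_r)$, each $Q_j$ is a polynomial in $x^{1/q}$ without constant term, and the constant matrix $\Lambda$ commutes with $Q$. All coefficients are algebraic. On every sufficiently narrow sector $S$ there is an actual fundamental matrix $V_S=G_S\,x^\Lambda e^Q$ with $G_S$ asymptotic to $\widehat G$. We measure degrees with respect to $x$, and put $\deg 0=0$.

Let $V$ be such a matrix on a sector about the positive axis. If $Y=Vv$, we say that $Q_j$ \emph{occurs} in $F$ when $v_j\ne0$.

\begin{definition}
The function $F$ is \emph{admissible} if, for some choice of $V$, every $Q_j$ occurring in $F$ satisfies one of the following:
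\begin{itemize}
\item $\deg Q_j\le1$, and $\re Q_j(x)$ is bounded above as $x\to+\infty$;
\item $\deg Q_j>1$, and the leading coefficient of $Q_j$ has negative real part.
\end{itemize}
\end{definition}

In the first case $Q_j'$ is bounded. In the second, $e^{Q_j}$ decays in a sector. So for admissible $F$ there are constants $0<\eta<\pi/2$ and $\sigma,\tau,R\ge1$ with
\begin{equation}\label{e:type}
\|Y(x)\|=O\big(|x|^\sigma e^{\tau|\im x|}\big)\quad\text{on}\quad \Sigma:=\{|x|\ge R,\ |\arg x|\le\eta\}.
\end{equation}

\subsection{Fast evaluation}

\begin{theorem}\label{t:known}\leavevmode
\begin{enumerate}
\item \textup{(Binary splitting \cite{CC, H1}.)} A product of $n$ matrices of bounded size over a number field of bounded degree can be computed exactly in time $\Ot(nh)$, if the entries and the defining polynomial have $O(h)$ bits.
\item \textup{(\cite{CC, H1}.)} Let a solution of a fixed operator over $\Qb(x)$ have fast initial values at an algebraic point. Continue it along a fixed path which avoids the singular points and ends at a fast point. Then its value and derivatives there are fast.
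\item \textup{(\cite{H2}.)} The matrix $V$ can be chosen, by accelero-summation, so that its entries at any sufficiently large positive rational point are fast.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{l:limit}
Let $LF=0$, where $L$ has no singular point in $[a,\infty)$ and $a\in\QQ$.
\begin{enumerate}
\item If $F$ has at most polynomial growth on $[a,\infty)$, then $\re Q_j$ is bounded above at $+\infty$ for every $Q_j$ occurring in $F$. In particular, the functions of Theorem~\ref{t:intro} are admissible.
\item If $F$ has fast initial values at $a$ and a finite limit at $+\infty$, then the limit is fast.
\end{enumerate}
\end{lemma}

\begin{proof}
The expansion of $F$ consists of monomials $e^{Q_j}x^\alpha(\log x)^k$, and each occurring $Q_j$ contributes at least one. Those of largest order of magnitude are finite in number and have a common modulus $\mu(x)$. Hence
\[
F(x)=\mu(x)\Big(\sum_l\gamma_le^{i\theta_l(x)}+o(1)\Big),\qquad\gamma_l\ne0,
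\]
where the differences of the $\theta_l$ are nonzero real combinations of $\log x$ and positive powers of $x$. The mean of $|\sum_l\gamma_le^{i\theta_l}|^2$ with respect to $dx/x$ is $\sum_l|\gamma_l|^2$. Thus $F\ne o(\mu)$, which proves (1).

For (2), apply the same argument to $F-\lim F$. All of its monomials must tend to zero, so $\lim F$ is the coefficient of the monomial $1$ in the expansion of $F$. This is a linear form in $v$ with algebraic coefficients. With $V$ as in Theorem~\ref{t:known}(3), the vector $v=V^{-1}Y$ is fast.
\end{proof}

\section{Polynomial setup}

We will meet two kinds of polynomials. Those of the first kind are too large to write down, but satisfy a small differential equation. Those of the second kind are written down in full, and have coefficients much shorter than the working precision.

\subsection{Holonomic polynomials}

The next definition concerns families indexed by a parameter $T\to\infty$. The field $K\subset\CC$ is a number field of bounded degree, with a defining polynomial of $O(\log T)$ bits.

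\begin{definition}
A \emph{holonomic polynomial of size $T$} is a polynomial $g=\sum g_kx^k\in K[x]$ of degree at most $T$, given by
\begin{itemize}
\item a nonzero annihilating operator in $K[x]\langle\partial\rangle$ of bounded order and degree, whose coefficients have $O(\log T)$ bits;
\item a procedure which returns any one $g_k$ exactly in time $\Ot(T)$.
\end{itemize}
\end{definition}

Giving the operator amounts to giving a recurrence of the same size for $(g_k)$, valid for all $k\in\ZZ$ once the sequence is extended by zero. It is enough to have a recurrence which fails at $O(1)$ indices of size $O(T)$, since we may multiply it by a polynomial vanishing there.

The basic example comes from a fixed operator $L$ and a nonsingular integer $c=T^{O(1)}$. Take a solution whose initial values at $c$ form a unit vector. By binary splitting, its Taylor polynomials at $c$ of degree at most $T$ are holonomic of size $T$.

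\begin{lemma}\label{l:closure}
Let $g$ be holonomic of size $T$.
\begin{enumerate}
\item Let $(t_k)$ be a sequence in $K$, indexed by an interval of length $n$ in $[0,T]$. Suppose it is given by initial terms of $\Ot(T)$ bits and a recurrence of bounded order and degree. Suppose the coefficients of the recurrence have $O(h)$ bits, with $h\ge\log T$, and its leading coefficient does not vanish in the interval. Then $\sum g_kt_k$ can be computed exactly in time $\Ot(T+nh)$.
\item The polynomials $g'$, $xg$, $\sum k!\,g_kx^k$, $\sum_{k_0\le k\le k_1}g_kx^k$ and $g(x+\alpha)$ are holonomic of size $O(T)$. Here $\alpha$ is any algebraic number of bounded degree whose minimal polynomial has $O(\log T)$ bits.
\end{enumerate}
\end{lemma}

\begin{proof}
The leading coefficient of the recurrence for $g_k$ has $O(1)$ integer zeros. Cut the interval at these, and use the given procedure for the starting values on each piece. On each piece, the products $g_{k+i}t_{k+j}$ and the partial sum satisfy a first order vector recurrence of bounded size. Binary splitting gives (1).

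In the first four cases of (2), both the recurrence and the coefficients are read off from those of $g$. For the last, translate the operator. The coefficient of $x^j$ is $\sum_{k\ge j}\binom kj\alpha^{k-j}g_k$, which is computed by (1) over $K(\alpha)$.
\end{proof}

The next lemma is the bit-burst algorithm of \cite{CC}. We include the proof because the operator varies with $T$, and the point may be very close to one of its singularities.

\begin{lemma}\label{l:burst}
Let $g$ be holonomic of size $T$, and let $w\in\CC$ be given by an oracle, with $|w|\le T^{O(1)}$. Then $g(w)$ can be computed to $\Ot(T)$ bits in time $\Ot(T)$.
\end{lemma}

\begin{proof}
Write the equation as $bY'=AY$, where $Y=(g,g',\dots)^t$, $A$ is a polynomial matrix and $b\in\ZZ[x]$. Choose $B=\Ot(T)$, at least as large as the required precision, with $\|Y\|\le2^B$ on $|x-w|\le3$.

By approximating the roots of $b$, find an integer $2\le u\le3B$ and a number $\alpha$ with $|w-\alpha|\le2^{-u}$, such that either $u=3B$ or all roots are at distance at least $2^{-u-2}$ from $w$. We can take $\alpha$ to be a root of $b$, or a point of $\frac18\ZZ[i]$ if no root is near. If $u=3B$, return $g(\alpha)$.

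Otherwise there is an integer $h=O(u+\log T)$, with $h\ge u+\log T$, such that $\|A/b\|\le2^h$ on $|x-w|\le2^{1-h}$. Let $w_j$ be a Gaussian dyadic number with $O(2^jh)$ bits and $|w_j-w|\le2^{-2^{j+1}h}$. The first $O(B/u)$ terms of the Taylor expansion at $\alpha$ give $Y(w_0)$ to $3B$ bits. By Lemma~\ref{l:closure} they are summed in time $\Ot(T+Bh/u)=\Ot(T)$.

The fundamental matrix normalized at $w_j$ has norm at most $e$ on $|x-w_j|\le2^{-h}$. Its value at $w_{j+1}$ is therefore given to $3B$ bits by $O(1+B/(2^jh))$ Taylor terms. Their recurrence has coefficients of $O(2^jh)$ bits, so binary splitting takes time $\Ot(B)$. We stop when $2^jh\ge3B$. There are $O(\log B)$ steps, and each multiplies the previous error by a bounded factor.
\end{proof}

\subsection{Polynomials with short coefficients}

\begin{theorem}[{Kedlaya--Umans \cite[Section 4]{KU}}]\label{t:KU}
Fix $\delta>0$ and $m$. A polynomial over $\ZZ[i]/(n)$ in $m$ variables, with partial degrees less than $d$, can be evaluated at $N$ points in $O\big((d^m+N)^{1+\delta}(\log n)^{1+o(1)}\big)$ bit operations.
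\end{theorem}

We transfer this to complex points by imitating the reduction of modular composition to multipoint evaluation in \cite{KU}.

\begin{lemma}\label{l:multi}
Let $\log P\le h\le P$ and $J\le P$. Let $f\in\ZZ[x]$ have degree at most $h$ and coefficients bounded by $2^h$. Then $f$ can be evaluated to $P$ bits at $J$ given points of the closed unit disc in time $O\big((h^2+JP)^{1+\eps}\big)$.
\end{lemma}

\begin{proof}
Fix a large $m$ and put $d=\lceil(h+1)^{1/m}\rceil$. Writing exponents in base $d$ gives
\[
f(x)=f^*(x,x^d,\dots,x^{d^{m-1}}),
\]
where $f^*$ has the same coefficients as $f$ and partial degrees less than $d$.

For each point $x_j$ and each $\nu<m$, approximate $x_j^{d^\nu}$ within $O(2^{-hD})$ by an element of $2^{-hD}\ZZ[i]$ of modulus at most one. Write this element as $a_{j\nu}(2^{-h})$, where $a_{j\nu}\in\ZZ[i][t]$ has degree at most $D$ and coefficients bounded by $2^{h+1}$. Put
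\[
f_j(t)=f^*\big(a_{j0}(t),\dots,a_{j,m-1}(t)\big).
\]
Then $|f_j(2^{-h})-f(x_j)|=O(dh2^{h-hD})$, so it suffices to take $D=O(P/h)$ and compute each $f_j$ exactly.

The degree of $f_j$ is at most $mdD$. Its coefficients are bounded by
\[
(h+1)2^h\big((D+1)2^{h+1}\big)^{md}=2^{O(dh)}.
\]
Take a prime in $(mdD,2mdD]$, and let $n$ be its least power exceeding twice this bound. Working modulo $n$, evaluate the $a_{j\nu}$ at $t=0,\dots,mdD$. Evaluate $f^*$ at all $J(mdD+1)$ resulting points with one application of Theorem~\ref{t:KU}. Then interpolate each $f_j$, which is possible because differences of nodes are units, and lift to $\ZZ[i][t]$. The total cost is
\[
O\big((h+JdP/h)^{1+\delta}(dh)^{1+\delta}\big)=O\big((d^2(h^2+JP))^{1+\delta}\big).
\]
Since $d=O(h^{1/m})$, the claim follows for $m$ large and $\delta$ small.
\end{proof}

\section{Cutoffs and the trapezoidal rule}\label{s:core}

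This section proves the following result, which is the source of the exponent $4/3$.

\begin{theorem}\label{t:core}
Fix a fast number $\lambda$, and put $\zeta_m=\lambda+2\pi im$. Let $g$ be a holonomic polynomial of size $T$ with $g_0=g_1=0$. Then
\[
\sum_{m\in\ZZ,\ \zeta_m\ne0}g(1/\zeta_m)
\]
can be computed to $T$ bits in time $O(T^{4/3+\eps})$.
\end{theorem}

Adjoin $i$ to $K$. Put $y_m=-i\zeta_m=y_0+2\pi m$ and $\varphi(y)=g(1/(iy))$, so that the terms of the sum are the $\varphi(y_m)$. Choose an integer $P=\Ot(T)$ with $P\ge T$ and $\sum|g_k|\le2^P$. Let $J$ be a power of two with $P^{1/3}\le J<2P^{1/3}$, and put $M=\lceil32P/J\rceil$. Throughout the section $T$ is large.

\subsection{Cutoffs}

For $X\ge1$ put $v=y/X$, and define the entire function
\begin{equation}\label{e:W}
W_X(y)=\frac{P^Pv^{2P}}{(P-1)!}\int_0^1t^{P-1}e^{-Ptv^2}\,dt
=1-e^{-Pv^2}\sum_{k<P}\frac{(Pv^2)^k}{k!}.
\end{equation}
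It has a zero of order $2P>T$ at the origin. Hence $\varphi W_X$ and
\[
\psi_X:=\varphi\cdot(W_X-W_{2X})
\]
are entire and vanish at the origin.

\begin{lemma}\label{l:bounds}
On the strip $|\im y|\le X$ we have
\begin{align}
|\psi_X(y)|&\le e^{5P-P|v|^2/8},\label{e:b1}\\
|\varphi(y)W_X(y)|&\le e^{4P}\min(1,|v|^{-2}),\label{e:b2}\\
|\varphi(y)(1-W_X(y))|&\le e^{4P-P|v|^2/2}\qquad\text{if }|y|\ge1.\label{e:b3}
\end{align}
\end{lemma}

\begin{proof}
On the strip $\re v^2\ge|v|^2-2$. Moreover $P^P/(P-1)!\le Pe^P$ and $|\varphi|\le2^P\max(|v|^{-2},|v|^{-T})$.

The function $W_X-W_{2X}$ is given by the first formula in \eqref{e:W}, with the integral restricted to $[1/4,1]$. Therefore
\[
|\psi_X|\le2^Pe^{3P}\max(1,|v|^2)^Pe^{-P|v|^2/4}.
\]
Since $\max(1,|v|^2)\le3e^{|v|^2/8}$ and $6<e^2$, we obtain \eqref{e:b1}.

The same formula gives $|W_X|\le e^{3P}|v|^{2P}$ and $|W_X(y)|\le e^{2P}W_X(|y|)\le e^{2P}$. These imply \eqref{e:b2} for $|v|\le1$ and $|v|\ge1$ respectively. Finally, \eqref{e:b3} follows from the second formula in \eqref{e:W}, the bound $|\varphi|\le2^P$, and the inequality $\sum_{k<P}u^k/k!\le2^Pe^{u/2}$ for $u\ge0$.
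\end{proof}

\subsection{The trapezoidal rule with derivatives}

Let $X=HJ$, where $H$ is a positive integer and $X=O(P)$. Let $\omega$ be the polynomial of degree at most $2M$ such that, for integers $|k|\le M$, we have $\omega(k)=1$ if $H$ divides $k$ and $\omega(k)=0$ otherwise. Explicitly,
\begin{equation}\label{e:omega}
(2M)!\,\omega(u)=\sum_{|k|\le M,\ H\mid k}(-1)^{M-k}\binom{2M}{M+k}\prod_{|l|\le M,\ l\ne k}(u-l).
\end{equation}
It follows that
\begin{equation}\label{e:omegabound}
|\omega(u)|\le\frac{4^M(|u|+M)^{2M}}{(2M)!}\le(4e)^Me^{|u|}\qquad(u\in\CC).
\end{equation}
Define the differential operator $\Omega=\omega(-iH\,d/dy)$.

\begin{proposition}\label{p:thin}
For every residue class $\mu$ modulo $H$,
\[
\sum_{m\in\ZZ}\psi_X(y_m)=H\sum_{\substack{m\equiv\mu\ (H)\\ |y_m|\le9X}}(\Omega\psi_X)(y_m)+O(Xe^{-3P}).
\]
The sum on the right has $O(J)$ terms.
\end{proposition}

\begin{proof}
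Let $\cF\psi_X(\xi)=\int_\RR\psi_X(y)e^{-i\xi y}dy$. Move the contour to an edge of the strip and use \eqref{e:b1}. Since $|\im y_\mu|=|\re\lambda|\le X/2$, this gives
\[
|\cF\psi_X(\xi)e^{i\xi y_\mu}|\le Xe^{5P-X|\xi|/2}\qquad(\xi\in\RR).
\]
Put $a_k=(2\pi)^{-1}\cF\psi_X(k/H)e^{iky_\mu/H}$, so that $|a_k|\le Xe^{5P-J|k|/2}$. Poisson summation on the two lattices yields
\[
\sum_m\psi_X(y_m)=\sum_{H\mid k}a_k,\qquad
H\sum_{m\equiv\mu\ (H)}(\Omega\psi_X)(y_m)=\sum_k\omega(k)a_k.
\]
The terms with $|k|\le M$ agree. For $|k|>M$, \eqref{e:omegabound} gives $1+|\omega(k)|\le e^{4|k|}$. As $J\ge16$, the two sums differ by $O(Xe^{5P-JM/4})=O(Xe^{-3P})$.

It remains to truncate. By \eqref{e:omegabound} and Cauchy's inequality, the coefficients of $\omega$ satisfy $k!\,|\omega_k|\le(4e)^Me^k$. Hence
\[
\sum_k|\omega_k|H^k\,k!\,(2/X)^k\le(4e)^M\sum_k(2e/J)^k\le e^P.
\]
Cauchy's inequality on the disc of radius $X/2$ about $y_m$ now gives
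\[
|(\Omega\psi_X)(y_m)|\le\exp\Big(6P-\frac P8\Big(\frac{|y_m|}X-\frac12\Big)^2\Big)\qquad(|y_m|\ge X).
\]
Since $(17/2)^2/8>9$, the terms with $|y_m|>9X$ contribute $O(Xe^{-3P})$.
\end{proof}

\subsection{Evaluation}

Differentiating \eqref{e:W} shows that
\[
W_X''=\Big(\frac{2P-1}y-\frac{2Py}{X^2}\Big)W_X'.
\]
Let $W$ be $W_X$ or $W_{2X}$. Let $\Psi$ be the vector of the products $\varphi^{(j)}W$ and $\varphi^{(j)}W'$, with $j$ less than the order of the equation of $\varphi$. It satisfies a system
\begin{equation}\label{e:system}
b\Psi'=A\Psi
\end{equation}
of bounded size. Here $b\in\ZZ[y]$, the entries of $A$ lie in $K[y]$, all coefficients have $O(\log P)$ bits, and all degrees are at most a constant $d_0$. We take $b$ divisible by $y$, and the same for both choices of $W$.

\begin{proposition}\label{p:scale}
If $H>d_0$, then $\sum_m\psi_X(y_m)$ can be computed to $2P$ bits in time $O(P^{4/3+\eps})$.
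\end{proposition}

\begin{proof}
Each root of $b$ is at distance less than one from at most one $y_m$. So for some $0\le\mu\le d_0$ we have $|b(y_m)|\ge1$ for all $m\equiv\mu$ modulo $H$. By numerical tests we find a class for which $|b|\ge1/2$ at all the nodes of Proposition~\ref{p:thin}. It suffices to compute $\Omega\Psi$ at these nodes.

Every solution of \eqref{e:system} satisfies $\Psi^{(k)}=b^{-k}A_k\Psi$, where $A_0=1$ and $A_{k+1}=bA_k'-kb'A_k+A_kA$. Thus
\begin{equation}\label{e:R}
\Omega\Psi=\frac{\mathcal R\,\Psi}{(2M)!\,b^{2M}},\qquad
\mathcal R=(2M)!\sum_k\omega_k(-iH)^kb^{2M-k}A_k.
\end{equation}
The polynomial matrix $\mathcal R$ has degree at most $2Md_0$. Its coefficients have $\Ot(M)$ bits, over a common denominator of the same size.

Computing every $A_k$ would be too slow, so we find $\mathcal R$ from power series. Choose an integer $0\le y_*\le d_0$ with $b(y_*)\ne0$. Let $U\in GL(K[[y-y_*]])$ be the solution of \eqref{e:system} with $U(y_*)=1$. Then
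\[
\mathcal R=(2M)!\,b^{2M}\,(\Omega U)\,U^{-1},
\]
and only $N=O(M)$ coefficients of each series are needed. Those of $U$ are given by a recurrence of bounded order, and those of $U^{-1}$ by the recurrence of the adjoint system. Since $U^{(k)}(y_*)=b(y_*)^{-k}A_k(y_*)$, and likewise for $U^{-1}$, they have numerators and a common denominator of $\Ot(M)$ bits. They therefore cost $\Ot(M^2)$ in total.

The polynomial \eqref{e:omega} is computed in time $\Ot(M^2)$ with a product tree. The numbers
\[
(\Omega U)^{(l)}(y_*)=\sum_k\omega_k(-iH)^kU^{(k+l)}(y_*)
\]
form a convolution. Hence $\mathcal R$ is obtained by $O(\log M)$ multiplications of polynomials of degree $O(M)$ with coefficients of $\Ot(M)$ bits. This takes time $\Ot(M^2)$.

Expand the entries of $\mathcal R$ in a $\QQ$-basis of $K$, clear denominators, and rescale $y-y_*$ by an integer of size $O(P)$ so that the nodes lie in the unit disc. Lemma~\ref{l:multi} applies with $h=\Ot(M)$. It gives $\mathcal R$ at all the nodes to $\Ot(P)$ bits in time
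\[
O\big((M^2+JP)^{1+\eps/2}\big)=O(P^{4/3+\eps}).
\]
By \eqref{e:W}, the entries of $\Psi$ are built from exponentials, powers and holonomic polynomials of size $O(P)$. Lemma~\ref{l:burst} gives them at all the nodes in time $\Ot(JP)$. Every factor in \eqref{e:R}, including $b^{-2M}$, is bounded by $2^{\Ot(P)}$, so a working precision of $\Ot(P)$ bits is enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:core}]
Let $X_0=H_0J$, where $H_0$ is the least power of two exceeding $d_0$. Let $X_1$ be the power of two in $[16P,32P)$. Then
\[
\sum_{y_m\ne0}\varphi(y_m)=\sum_{y_m\ne0}\big(\varphi\,(1-W_{X_0})\big)(y_m)+\sum_X\sum_m\psi_X(y_m)+\sum_m(\varphi W_{X_1})(y_m),
\]
where $X$ runs over the powers of two in $[X_0,X_1)$.

In the first sum, the terms with $|y_m|>4X_0$ contribute $O(X_0e^{-4P})$ by \eqref{e:b3}. The other $O(J)$ terms cost $\Ot(JP)$ by Lemma~\ref{l:burst}. The middle part consists of $O(\log P)$ sums covered by Proposition~\ref{p:scale}.

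To the last sum apply Poisson summation. By \eqref{e:b2} and a shift of contour, the nonzero frequencies contribute $O(X_1e^{4P-X_1/2})=O(Pe^{-4P})$. The zero frequency is $(2\pi)^{-1}\int_\RR\varphi W_{X_1}$. For $2\le k\le T$, the integral of $y^{-k}W_{X_1}$ vanishes if $k$ is odd. If $k$ is even, integration by parts gives
\[
\int_\RR y^{-k}W_{X_1}(y)\,dy=\frac2{k-1}\Big(\frac P{X_1^2}\Big)^{(k-1)/2}\frac{\Gamma\big(P-\frac{k-1}2\big)}{(P-1)!}.
\]
After division by $\sqrt{\pi P}$, these are rational numbers satisfying a recurrence of order two. Lemma~\ref{l:closure}(1) therefore gives the integral in time $\Ot(P)$.
\end{proof}

\section{The summation algorithm}

We now reduce the sum of an admissible function $F$ to Theorem~\ref{t:core}. Keep the notation of Section~\ref{s:exp}. Fix a small rational $\theta>0$ and a large integer $c_0\ge1/\theta$, and put
\[
c_{i+1}=c_i+\lfloor\theta c_i\rfloor.
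\]
We choose them so that all the discs $D_i=\{|x-c_i|\le2\theta c_i\}$ lie in $\Sigma$.

\subsection{Values far from the origin}

We need $Y(c_i)$ for $c_i$ as large as the precision. If some $Q_j$ has degree greater than one, ordinary analytic continuation amplifies errors too quickly. We suppress the solutions responsible by a projection, which is computed from a divergent series.

For $\rho>1$, let $E_\rho$ be the diagonal idempotent selecting the indices $j$ with $\deg Q_j<\rho$. Put $\Pi_\rho=VE_\rho V^{-1}$.

\begin{lemma}\label{l:proj}
There is $\kappa>0$ such that, for large integers $x$ and $x\le n\le\kappa x^\rho$, the matrix $\Pi_\rho(x)$ can be computed to $n$ bits in time $\Ot(n)$.
\end{lemma}

\begin{proof}
Work in the variable $\xi=x^{1/q}$. Cover a punctured neighbourhood of infinity by narrow sectors $S$, one of which contains the positive axis and carries $V$. Arrange that the closed overlaps avoid the finitely many rays on which the leading term of some nonzero $Q_j-Q_k$ is purely imaginary. The matrices $\Pi_S=G_SE_\rho G_S^{-1}$ all have the expansion $\widehat\Pi=\widehat GE_\rho\widehat G^{-1}$.

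On an overlap $V_{S'}=V_SC$ with $C$ constant, and
\[
N:=G_S^{-1}G_{S'}=x^\Lambda e^QCe^{-Q}x^{-\Lambda}
\]
is bounded. So each block of $N$ with $Q_j\ne Q_k$ is $O(\exp(-c|x|^{\deg(Q_j-Q_k)}))$ for some $c>0$. Now
\[
\Pi_{S'}-\Pi_S=G_S(NE_\rho-E_\rho N)G_{S'}^{-1}.
\]
The commutator involves only blocks for which exactly one of $Q_j,Q_k$ has degree less than $\rho$. For these $\deg(Q_j-Q_k)\ge\rho$. Hence $\Pi_{S'}-\Pi_S=O(e^{-c|\xi|^{q\rho}})$, after decreasing $c$.

The Ramis--Sibuya theorem \cite{LR} says that bounded holomorphic functions on such a cover, whose differences are $O(e^{-c|\xi|^s})$, have a common Gevrey asymptotic expansion of order $1/s$. Apply it to $\xi^{-\nu}\Pi_S$ for a fixed large $\nu$. On the positive axis, the first $n'$ terms of $\widehat\Pi$ then approximate $\Pi_\rho$ with error at most
\[
C_1^{n'+1}(n')^{n'/(q\rho)}\xi^{\nu-n'}.
\]
This is at most $C_1\xi^\nu2^{-n'}$ when $n'\le(2C_1)^{-q\rho}x^\rho$. Take $n'=2n$.

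Finally, $\widehat\Pi'=A\widehat\Pi-\widehat\Pi A$. The entries of $\widehat\Pi$ are thus fixed holonomic Laurent series in $1/\xi$ with algebraic coefficients. Their truncations are evaluated by Lemma~\ref{l:burst}.
\end{proof}

\begin{proposition}\label{p:far}
The vectors $Y(c_i)$ with $c_i\le P$ can be computed to $P$ bits in time $\Ot(P)$.
\end{proposition}

\begin{proof}
Let $\rho_1>\dots>\rho_s$ be the degrees of the $Q_j$ that exceed one. Put $\ell=\lceil\log_2P\rceil$ and
\[
P_l=P\,\ell^{\,2+4(s-l)}\qquad(0\le l\le s).
\]
Let $x_0=c_0$. For $l\ge1$, let $x_l$ be the first $c_i$ with $c_i^{\rho_l}\ge P_l\ell^2$. For large $P$ we have $x_0<\dots<x_s<P$.

Write $E_l,\Pi_l$ for $E_{\rho_l},\Pi_{\rho_l}$, with $E_0=\Pi_0=1$. The vector $Y_l=\Pi_lY$ is again a solution of the system. By admissibility it has polynomial growth on the real axis, and
\begin{equation}\label{e:drop}
\|Y(x)-Y_l(x)\|\le2^{-P_l}\qquad(x\ge x_l).
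\end{equation}
In stage $l$ we follow $Y_l$ from $x_l$ to $x_{l+1}$, or up to $P$ if $l=s$.

Consider one step of stage $l$, from $c_i$ to $c_{i+1}$. The matrix solution
\[
U(x)=V(x)E_lV(c_i)^{-1}
\]
involves only exponentials of degree at most $\rho_{l+1}$, or at most one if $l=s$. By the choice of $x_{l+1}$ and $P_s$, we have $\|U\|\le\exp O(P_l/\ell^2)$ on $D_i$.

Let $\Theta$ be the Taylor polynomial of degree $P_l$ of $V(x)V(c_i)^{-1}$ at $c_i$, evaluated at $c_{i+1}$. Binary splitting computes it exactly in time $\Ot(P)$, and $\|\Theta\|\le2^{O(P_l\ell)}$. The product $\Theta\,\Pi_l(c_i)$ is the corresponding Taylor polynomial of $U$. Cauchy's inequality gives
\[
\|\Theta\,\Pi_l(c_i)-U(c_{i+1})\|\le2^{-P_l}\exp O(P_l/\ell^2).
\]
For $l\ge1$, Lemma~\ref{l:proj} provides $\Pi_l(c_i)$ to $P_l\ell^{3/2}$ bits in time $\Ot(P)$. The same bound then holds with this approximation in place of $\Pi_l(c_i)$.

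Since $Y_l(c_{i+1})=U(c_{i+1})Y_l(c_i)$, an error $\delta\le1$ at $c_i$ becomes at most $(\delta+2^{-P_l})\exp O(P_l/\ell^2)$ at $c_{i+1}$. A stage has $O(\ell)$ steps. If it starts with error $O(2^{-P_l})$, its errors therefore stay below $2^{-P_l/2}$. By \eqref{e:drop}, the next stage starts with error $O(2^{-P_{l+1}})$. The first stage is started by Theorem~\ref{t:known}(2), and \eqref{e:drop} converts all the results into approximations of $Y$.
\end{proof}

\subsection{The Laplace transform}

Write $z=e^{-\lambda}$, so that $\lambda$ is fast and $\re\lambda\ge0$. Put $\zeta_m=\lambda+2\pi im$, and assume that the Abel sum
\[
\mathcal S=\lim_{\delta\to0^+}\sum_{k\ge a}F(k)e^{-(\lambda+\delta)k}
\]
exists. Finitely many terms can be computed by Theorem~\ref{t:known}(2), so we may suppose that $a=c_0$. Define
\[
\Phi(\zeta)=\int_a^\infty F(x)e^{-\zeta x}dx\qquad(\re\zeta>0).
\]
Fix $m_0$ such that $|\im\zeta_m|\ge2e^\tau$ for $|m|>m_0$. For a polynomial $g$ put
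\[
\widehat g(\zeta)=\sum_kk!\,g_k\zeta^{-k-1},\qquad Z(g)=\sum_{|m|>m_0}\widehat g(\zeta_m).
\]
Sums over $m$ are taken symmetrically.

Let $n=2p$. Choose $X=c_N=O(p)$ so large that $\Sigma$ contains every disc of radius $n$ centred on one of the rays $X+e^{\pm i\eta/2}\RR_{\ge0}$. Let $f_N(t)$ be the Taylor polynomial of $F(X+t)$ of degree less than $n$.

For $i<N$, let $f_i(t)$ be the Taylor polynomial of $F(c_i+t)$ of degree less than $T$. By \eqref{e:type}, $|F|\le e^{O(p)}$ on $D_i$. We can therefore choose $T=O(p)$, with $T\ge2p$, so that
\begin{equation}\label{e:taylor}
|F(x)-f_i(x-c_i)|\le4^{-p}\qquad(c_i\le x\le c_{i+1}).
\end{equation}
Put $f_i^+(t)=f_i(t+c_{i+1}-c_i)$.

\begin{proposition}\label{p:formula}
The limit $I=\lim_{\delta\to0^+}\sum_{|m|\le m_0}\Phi(\zeta_m+\delta)$ exists, and
\[
\mathcal S=\frac{z^aF(a)}2+I+\sum_{i=0}^Nz^{c_i}Z(f_i)-\sum_{i=0}^{N-1}z^{c_{i+1}}Z(f_i^+)+O\big(p^{O(1)}4^{-p}\big).
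\]
\end{proposition}

\begin{proof}
Replace $\lambda$ by $\lambda+\delta$, with $0<\delta\le1$. All estimates will be uniform in $\delta$. Poisson summation gives
\[
\sum_{k\ge a}F(k)z^k=\frac{z^aF(a)}2+\sum_m\Phi(\zeta_m).
\]
For $|m|>m_0$ we cut the integral defining $\Phi(\zeta_m)$ at $c_1,\dots,c_N$.

On a finite piece, integration by parts gives
\[
\int_{c_i}^{c_{i+1}}f_i(x-c_i)e^{-\zeta_mx}dx=z^{c_i}\widehat{f_i}(\zeta_m)-z^{c_{i+1}}\widehat{f_i^+}(\zeta_m).
\]
Let $\Delta(x)=F(x)-f_i(x-c_i)$. By Poisson summation on the same interval,
\[
\sum_{|m|>m_0}\int_{c_i}^{c_{i+1}}\Delta\,e^{-\zeta_mx}dx=\sideset{}{'}\sum_{k=c_i}^{c_{i+1}}\Delta(k)z^k-\sum_{|m|\le m_0}\int_{c_i}^{c_{i+1}}\Delta\,e^{-\zeta_mx}dx,
\]
where the prime halves the two end terms. By \eqref{e:taylor} this is $O(p4^{-p})$.

On $[X,\infty)$ we use Watson's lemma with an explicit remainder. Rotate the path to the ray $X+e^{\pm i\eta/2}\RR_{\ge0}$ on which $\im x$ and $\im\zeta_m$ have opposite signs. This is allowed by \eqref{e:type}, since $|\im\zeta_m|\ge\tau+1$. After $n$ integrations by parts the integral becomes
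\[
z^X\widehat{f_N}(\zeta_m)+\zeta_m^{-n}\int F^{(n)}(x)e^{-\zeta_mx}dx.
\]
Cauchy's inequality on discs of radius $n$ gives $F^{(n)}(x)=O(|x|^\sigma e^{\tau n+\tau|\im x|})$. The remainder is therefore $O\big(X^\sigma(e^\tau/|\zeta_m|)^n\big)$, and its sum over $|m|>m_0$ is $O(p^\sigma4^{-p})$.

Each expression obtained for the frequencies $|m|>m_0$ has a limit as $\delta\to0^+$. For the remainders this follows by dominated convergence on the rotated rays. Since $\mathcal S$ exists, so does $I$, and the formula follows.
\end{proof}

\begin{lemma}\label{l:low}
The number $I$ is fast.
\end{lemma}

\begin{proof}
Clear denominators in $L$ and take the Laplace transform of $LF=0$. This gives a nonzero operator over $\Qb[\zeta]$ which sends $\Phi$ to $e^{-a\zeta}$ times a polynomial. Composing with a power of $\partial_\zeta+a$, we obtain an operator over $\Qb[\zeta]$ annihilating $\Phi$.

Let $\zeta_*$ be a positive integer at which this operator is nonsingular. Then $\Phi^{(j)}(\zeta_*)$ is the limit at $+\infty$ of the holonomic function $\int_a^x(-t)^jF(t)e^{-\zeta_*t}dt$, so it is fast by Lemma~\ref{l:limit}(2). Theorem~\ref{t:known}(2) now handles every $\zeta_m$ that is a nonsingular point.

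The remaining $\zeta_m$ with $|m|\le m_0$ are algebraic. The sum of the corresponding functions $\Phi(\zeta_m+1/x)$ is holonomic over $\Qb$, and has fast initial values at a large integer. It has a limit at $+\infty$ by Proposition~\ref{p:formula}. Apply Lemma~\ref{l:limit}(2) again.
\end{proof}

\begin{theorem}\label{t:main}
Let $F$ be an admissible solution of an operator over $\Qb(x)$ with no singular point in $[a,\infty)$, and with fast initial values at the positive integer $a$. Let $z$ be fast, with $0<|z|\le1$. If $\sum_{k\ge a}F(k)z^k$ is Abel summable, then its sum can be computed to $p$ bits in time $O(p^{4/3+\eps})$.
\end{theorem}

\begin{proof}
By Proposition~\ref{p:formula} and Lemma~\ref{l:low}, it suffices to compute the $O(\log p)$ numbers $Z(f_i)$ and $Z(f_i^+)$. Each of $f_i$ and $f_i^+$ has the form $\sum_{j<r}F^{(j)}(c_i)\,g^{[j]}$, where the $g^{[j]}$ are holonomic polynomials of size $O(p)$. For $f_i^+$ this uses Lemma~\ref{l:closure}(2).

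Let $g$ be one of the $g^{[j]}$. Its constant term contributes $g_0\sum_{|m|>m_0}\zeta_m^{-1}$ to $Z(g)$. This sum is a fixed fast number, by the partial fraction expansion of $\coth(\lambda/2)$. The rest of $Z(g)$ is the sum over $|m|>m_0$ of the values at $1/\zeta_m$ of
\[
\sum_{k\ge1}k!\,g_kx^{k+1},
\]
which is holonomic of size $O(p)$. Apply Theorem~\ref{t:core}, and remove the terms with $|m|\le m_0$ by Lemma~\ref{l:burst}. This gives $Z(g)$ to $2p$ bits in time $O(p^{4/3+\eps})$.

Finally, $|Z(g)|\le2^{\Ot(p)}$ and $|F^{(j)}(c_i)|\le p^{O(1)}$. It is therefore enough to know the $F^{(j)}(c_i)$ to $\Ot(p)$ bits, and Proposition~\ref{p:far} supplies them in time $\Ot(p)$.
\end{proof}

\section{Dirichlet series and exact sums}

We close with the series studied in \cite{J}, including their values outside the domain of convergence, and with the exact results.

\begin{corollary}\label{c:regular}
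Let $F$ solve an equation over $\Qb(x)$ which is nonsingular on $[a,\infty)$ and at worst regular singular at infinity, with fast initial values at the positive integer $a$. Let $z$ be fast with $0<|z|\le1$, let $\beta>0$ be algebraic, and let $\rho>0$ be rational. Then each Laurent coefficient, at an algebraic point $s_0$, of the meromorphic functions
\[
\sum_{k\ge a}F(k)z^kk^{-s},\qquad\sum_{k\ge a}F(k)e^{-\beta k^\rho}k^{-s}
\]
can be computed to $p$ bits in time $O(p^{4/3+\eps})$.
\end{corollary}

\begin{proof}
The function $F(x)x^{-s_0}(\log x)^j$ is admissible, and so is its product with $e^{-\beta x^\rho}$. If their equations have new singular points, we increase $a$ and add the omitted terms directly. Theorem~\ref{t:main} thus handles the second series, and the first when $|z|<1$.

For $|z|=1$, subtract from $F$ enough terms $\gamma x^\alpha(\log x)^l$ of its expansion to make the series converge absolutely near $s_0$. The exponents $\alpha$ are algebraic, and the coefficients $\gamma$ are fast by Theorem~\ref{t:known}(3). This reduces us to $F=1$. For $z\ne1$, the continuation of $\sum z^kk^{-s}$ and its derivatives in $s$ are given by Abel summation. The case $z=1$ follows from the case $z=-1$ on dividing by $2^{1-s}-1$.
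\end{proof}

Periodic weights with algebraic values are linear combinations of weights $z^k$ with $z$ a root of unity, so they are covered as well.

\begin{theorem}\label{t:exact}
Let $(u_k)$ be a fixed sequence in $\QQ$ satisfying a nonzero linear recurrence with polynomial coefficients. Then $\sum_{k\le n}u_kB_k$ can be computed exactly in time $O(n^{4/3+\eps})$. The same bound holds for the Fubini number $\sum_{k\ge0}k^n2^{-k-1}$.
\end{theorem}

\begin{proof}
For $k\ge2$ we have $B_k=-k!\sum_{m\ne0}(2\pi im)^{-k}$. Hence
\[
\sum_{2\le k\le n}u_kB_k=-\sum_{m\ne0}g\Big(\frac1{2\pi im}\Big),\qquad g(x)=\sum_{2\le k\le n}k!\,u_kx^k,
\]
and $g$ is holonomic of any size $T\ge n$. Take the recurrence with integer coefficients. A common denominator for the terms on the left is a constant times $(n+1)!$ times the product of the nonzero values of its leading coefficient at $0,\dots,n$. This integer has $O(n\log n)$ bits. Apply Theorem~\ref{t:core} with $\lambda=0$ and $T=O(n\log n)$, multiply by the denominator, and round.

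For $n\ge1$ the Fubini number is the integer $\frac{n!}2\sum_m(\log2+2\pi im)^{-n-1}$. Apply Theorem~\ref{t:core} with $\lambda=\log2$ and $g=n!\,x^{n+1}/2$.
\end{proof}

For the Fubini numbers, the bound in \cite{J} is $n^{3/2+o(1)}$.

\begin{thebibliography}{99}

\bibitem{CC} D.~V. Chudnovsky and G.~V. Chudnovsky, \emph{Computer algebra in the service of mathematical physics and number theory}, in: Computers in Mathematics, Dekker, 1990, 109--232.

\bibitem{GG} J.~von zur Gathen and J.~Gerhard, \emph{Modern Computer Algebra}, 3rd ed., Cambridge University Press, 2013.

\bibitem{Ha} D.~Harvey, \emph{A subquadratic algorithm for computing the $n$-th Bernoulli number}, Math. Comp. \textbf{83} (2014), 2471--2477.

\bibitem{H1} J.~van der Hoeven, \emph{Fast evaluation of holonomic functions}, Theoret. Comput. Sci. \textbf{210} (1999), 199--215.

\bibitem{H2} J.~van der Hoeven, \emph{Efficient accelero-summation of holonomic functions}, J. Symbolic Comput. \textbf{42} (2007), 389--428.

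\bibitem{H3} J.~van der Hoeven, \emph{Uniformly fast evaluation of holonomic functions}, preprint, 2016.

\bibitem{J} F.~Johansson, \emph{Computing infinite sums of holonomic functions}, arXiv:2611.38074, 2026.

\bibitem{KU} K.~S. Kedlaya and C.~Umans, \emph{Fast polynomial factorization and modular composition}, SIAM J. Comput. \textbf{40} (2011), 1767--1802.

\bibitem{Kr} R.~Kress, \emph{On the general Hermite cardinal interpolation}, Math. Comp. \textbf{26} (1972), 925--933.

\bibitem{LR} M.~Loday-Richaud, \emph{Divergent Series, Summability and Resurgence II: Simple and Multiple Summability}, Lecture Notes in Math. 2154, Springer, 2016.

\bibitem{Wa} W.~Wasow, \emph{Asymptotic Expansions for Ordinary Differential Equations}, Interscience, 1965.

\bibitem{Wi} D.~R. Wilhelmsen, \emph{Optimal quadrature for periodic analytic functions}, SIAM J. Numer. Anal. \textbf{15} (1978), 291--296.

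\end{thebibliography}

\end{document}
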